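\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\D{\mathcal D}\def\E{\mathcal E}
\def\cA{\mathcal A}\def\K{\mathcal K}
\def\a{\alpha}\def\b{\beta}\def\e{\epsilon}\def\la{\lambda}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\title{Adams inequalities with exact growth on measure spaces\\
and a P\'olya--Szeg\H o principle for potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Adams inequality with exact growth of Morpurgo and Qin is extended from
metric measure spaces to arbitrary $\sigma$-finite measure spaces. Their
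regularity condition on the kernel is replaced by a non-sharp sup-norm
estimate. The conclusion is strengthened to a P\'olya--Szeg\H o principle with
the sharp constant, for which that estimate is also necessary when the size
bounds on the kernel are saturated everywhere. The exact growth inequality
follows for every $p>0$, with the weak $L^p$ norm on the right-hand side. For
Riesz potentials of any order on $\R^n$ we prove a converse, which determines
their rearrangements up to a fixed dilation.
\end{abstract}

\section{Introduction}

Let $0<\a<n$, $q=n/\a$, $\b=n/(n-\a)$, and let $u$ be the Riesz potential of
order $\a$ of a function $f$ on $\R^n$ with $\|f\|_q\le1$. Three sharp
estimates for $\exp[|u|^\b/A]$ are known, with the same explicit constant $A$.

The \emph{classical Adams inequality} \cite{A}, which extends Moser's theorem
\cite{Mo}, bounds its integral over a set of finite measure containing the
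support of $f$. The \emph{Ruf inequality} \cite{Ruf,FM2} allows any support,
under the stronger condition $\|f\|_q^q+\|u\|_q^q\le1$. The \emph{inequality
with exact growth} keeps the condition $\|f\|_q\le1$ and reads
\be\int_{\{|u|>1\}}\frac{\exp[|u|^\b/A]}{|u|^{p(\b-1)}}\,d\mu\le C\|u\|_p^p.
\label{i1}\ee
For $p=q$ and Sobolev functions of integer order it was found by Ibrahim,
Masmoudi and Nakanishi \cite{IMN} and developed in \cite{MS1,MS2,LTZ,MS3}; see
\cite{LLZ} for first order results with other $p\ge1$. Qin \cite{Q} proved it
for Riesz-like convolution operators.

To our knowledge, the most general result is Theorem 1 of Morpurgo and Qin
\cite{MQ}. It gives \eqref{i1} for $p\ge1$ on metric measure spaces with
continuous volume of balls, for kernels satisfying integral size bounds, a
pointwise bound and a regularity condition of H\"ormander type. It has since
been applied to manifolds with Euclidean volume growth \cite{FMQ2}. The
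classical inequality needs no metric \cite{FM1,FM3}, and it is pointed out in
\cite{MQ} that the proof of \eqref{i1} could not do without one.

We remove the metric and prove more than \eqref{i1}. Apart from size bounds on
the rearrangements of the kernel, we assume only that $u=Tf$ satisfies
\be\|u\|_\infty\le B\big(u^*(s)+\|f\|_q+s^{1/q}\|f\|_\infty\big),\qquad s>0,
\label{i2}\ee
with some constant $B$. We then construct a nonincreasing $v$ such that
\be u^*(t)\le v(t)\le Cu^*(t/C),\qquad
\int_0^\infty\Big(\frac tA\Big)^{q-1}|v'(t)|^q\,dt\le\|f\|_q^q.\label{i3}\ee
There is no loss in the energy, so sharp inequalities for $u$ follow from
Moser's one-dimensional lemma. In particular, if $\|f\|_q\le1$ and
$m_u(\la)=\mu\{|u|>\la\}$, then
\be\int_{\{|u|>1\}}\frac{\exp[|u|^\b/A]}{m_u(|u|^{1-\b})}\,d\mu\le C.
\label{i4}\ee
This one estimate contains \eqref{i1} for all $p>0$, with a constant
independent of $p$ and with $L^{p,\infty}$ in place of $L^p$.

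For $f=\nabla u$ on $\R^n$, \eqref{i3} with $v=u^*$ is the P\'olya--Szeg\H o
inequality. For higher integer orders, estimates of this kind come from
Talenti's comparison theorem and Hardy's inequality \cite{Ta,Tar,MS3}. For the
Gagliardo seminorm, Le and Wei \cite{LW} recently reduced the sharp
Trudinger--Moser inequality to Moser's lemma by averaging the symmetrized
function. These arguments depend on symmetrization, which is unavailable for a
general kernel. Our construction of $v$ rests on a duality argument,
Lemma~\ref{absorb}. To pass from \eqref{i3} to \eqref{i4} we truncate $v$.
Truncation is a familiar tool at first order \cite{Ruf,LL,FMQ1}, but it cannot
be applied to a potential directly.

\smallskip
Section \ref{main} contains the statements. Theorem \ref{T1} gives
\eqref{i3}, \eqref{i4} and their versions under the Ruf condition, and is
proved in Sections \ref{pf1} and \ref{pfprofile}.

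Section \ref{pf2} concerns necessity. For kernels that saturate the size bounds
everywhere, \eqref{i2}, \eqref{i3} and \eqref{i4} are equivalent, and
\eqref{i1} for a given $p>\b$ is equivalent to an $L^p$ version of \eqref{i2}.
We make no claim of necessity for other kernels, or for a single $p\le\b$. An
example shows that size bounds alone do not imply \eqref{i1}, whatever the
exponential constant.

In Section \ref{euclid} we prove a converse of \eqref{i3} on $\R^n$, and deduce
that $L^{p,\infty}$ is optimal there. In Section \ref{semi} we show that
\eqref{i2} is automatic for potentials associated with ultracontractive
semigroups. Two auxiliary proofs are given in the appendices.

\section{Adams inequalities on measure spaces}\label{main}

Let $(M,\mu)$ be a $\sigma$-finite measure space, let $\b>1$, and let
$q=\b/(\b-1)$. Scalars may be real or complex, and $C$ denotes constants
independent of $f$. We write
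$$m_f(\la)=\mu\{|f|>\la\},\quad f^*(t)=\inf\{\la\ge0:m_f(\la)\le t\},\quad
\|f\|_{p,\infty}=\sup_{t>0}t^{1/p}f^*(t),$$
and $\exp_m[t]=e^t-\sum_{j=0}^mt^j/j!$.

Let $k$ be measurable on $M\times M$, and put $k^*(x,t)=(k(x,\cdot))^*(t)$.
Given $A_0>0$, $A_\infty\ge0$ and $B\ge1$, consider the following size
conditions, for all $x,y\in M$:
\begin{gather}
\int_t^sk^*(x,r)^\b dr\le A_0\log\frac st+B,\qquad0<t<s\le1,
\tag{S1}\label{S1}\\
\int_t^sk^*(x,r)^\b dr\le A_\infty\log\frac st+B,\qquad1\le t<s,
\tag{S2}\label{S2}\\
k^*(x,t)\le Bt^{-1/\b},\qquad(k(\cdot,y))^*(t)\le Bt^{-1/\b},\qquad t>0.
\tag{S3}\label{S3}
\end{gather}
These are conditions (K1$'$)--(K3$'$) of \cite{MQ}. Under \eqref{S3} the
potential
$$Tf(x)=\int_Mk(x,y)f(y)\,d\mu(y)$$
converges absolutely a.e.\ (see Section \ref{pf1}) for $f$ in the vector space
$$\D=\Big\{f\in L^q(M):\ \int_1^\infty f^*(r)r^{-1/\b}dr<\infty\Big\}.$$
This space contains every $f\in L^q$ whose support has finite measure. Our only
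other hypothesis is
\be\|Tf\|_\infty\le B\big((Tf)^*(s)+\|f\|_q+s^{1/q}\|f\|_\infty\big),
\qquad f\in\D\cap L^\infty.\tag{R}\label{R}\ee

A \emph{profile} is a nonnegative, nonincreasing, locally absolutely continuous
function on $(0,\infty)$. Its energy with respect to a positive function or
constant $\cA$ is
$$\E_\cA(v)=\int_0^\infty\Big(\frac t{\cA(t)}\Big)^{q-1}|v'(t)|^q\,dt.$$

\begin{theorem}\label{T1}
Let $k$ satisfy \eqref{S1} and \eqref{S3}, let $f\in\D$, and let $u=Tf$.

\smallskip\noindent
{\rm(a)} Assume \eqref{S2} with $A_\infty>0$, and \eqref{R} for all $s>0$. Let
$\cA=A_0$ on $(0,1]$ and $\cA=A_\infty$ on $(1,\infty)$. Then there is a
profile $v$ with
\be u^*(t)\le v(t)\le Cu^*(t/C)\quad(t>0),\qquad\E_\cA(v)\le\|f\|_q^q.
\label{PS}\ee
If $\|f\|_q\le1$ and $A=\max\{A_0,A_\infty\}$, then
\be\int_{\{|u|>1\}}\frac{\exp[|u|^\b/A]}{m_u(|u|^{1-\b})}\,d\mu\le C.
\label{U}\ee
Consequently, for every $p>0$ and with the same $C$,
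\be\int_{\{|u|>1\}}\frac{\exp[|u|^\b/A]}{|u|^{p(\b-1)}}\,d\mu
\le C\sup_{0<\la<1}\la^pm_u(\la)\le C\|u\|_{p,\infty}^p,\label{W}\ee
and
\be\int_M\frac{\exp_{\lceil p/\b-1\rceil}[|u|^\b/A]}{1+|u|^{p(\b-1)}}\,d\mu
\le C_p\|u\|_p^p.\label{Ep}\ee

\noindent
{\rm(b)} Assume \eqref{R} only for $0<s\le s_0$, and fix $\kappa,p_0>0$. If
\be\|f\|_q^q+\kappa\|u\|_{p_0,\infty}^q\le1,\label{rufc}\ee
or if \eqref{S2} holds with $A_\infty=0$ and $\|f\|_q\le1$, then
\eqref{U}--\eqref{Ep} hold with $A=A_0$, and
\be\int_{\{|u|>1\}}\exp[|u|^\b/A_0]\,d\mu\le C\big(1+m_u(1)\big).\label{ruf}\ee
Under \eqref{rufc} the right-hand side of \eqref{ruf} is bounded.
\end{theorem}

\begin{rk}\label{rkMQ}
The hypotheses of \cite[Theorem 1]{MQ} imply ours (Appendix \ref{appK}), and
its exact growth inequalities are \eqref{Ep} with $p\ge1$. Its Ruf inequality
follows from \eqref{ruf} with $p_0=q$. Our proof also applies to vector-valued
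$k$ and $f$, since $|k\cdot f|\le|k||f|$.

The class of kernels is strictly larger, already on $\R^n$. Condition \eqref{R}
is preserved if $k$ is multiplied by any measurable $b(x)$ with
$\frac12\le b\le1$, whereas $b(x)|x-y|^{\a-n}$ satisfies the regularity
condition (K4) of \cite{MQ} only if $b$ is constant. For such kernels $u^*$ can
have jumps, so one cannot take $v=u^*$ in \eqref{PS}.
\end{rk}

\begin{rk}
When $A_\infty=0$ and only $\|f\|_q\le1$ is assumed, the term $m_u(1)$ in
\eqref{ruf} is needed, and the corresponding assertion in \cite{MQ} requires a
similar term. Indeed, take disjoint balls $B_j\subset\R^n$ with
$|B_j|\to\infty$, and let $k=2|B_j|^{-1/\b}$ on $B_j\times B_j$ and $k=0$
elsewhere. The hypotheses of both theorems hold, and
$T(|B_j|^{-1/q}\chi_{B_j})=2\chi_{B_j}$.
\end{rk}

To discuss necessity we assume that the constant in the size bounds is
attained. Let \eqref{S1}--\eqref{S3} hold with $A_0=A_\infty=A$. We call $k$
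\emph{everywhere proper} if there is $B\ge1$ with the following property. For
every $s>0$ and every set $E$ of positive measure there are arbitrarily small
$t>0$ and functions $g$ such that, with $\Lambda=A\log(s/t)$,
\be g^*(r)\le Br^{-1/q}\chi_{(0,s)}(r),\quad\|g\|_q^q\le\Lambda+B,\quad
\mu\{x\in E:|Tg(x)|\ge\Lambda-B\}\ge t.\label{P}\ee
These are the usual properties of the test functions of \cite{A,MQ}. For
example, $e^{i\theta(x,y)}|x-y|^{\a-n}$ is everywhere proper for every real
$\theta\in C^1(\R^{2n})$, with no bound on $\nabla\theta$
(Remark \ref{rkproper}).

\begin{theorem}\label{T2}
Let $k$ be everywhere proper.

\smallskip\noindent
{\rm(a)} The following are equivalent: \eqref{R} holds for all $s>0$, with some
$B$; every $f\in\D$ admits a profile satisfying \eqref{PS}; \eqref{U} holds for
all $f\in\D$ with $\|f\|_q\le1$.

\smallskip\noindent
{\rm(b)} Let $p>\b$. Then \eqref{Ep} holds for all $f\in\D$ with $\|f\|_q\le1$
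if and only if
\be\|Tf\|_\infty\le C\big(s^{-1/p}\|Tf\|_p+\|f\|_q+s^{1/q}\|f\|_\infty\big),
\qquad f\in\D\cap L^\infty,\ s>0.\label{Rp}\ee

\noindent
{\rm(c)} The constant $A$ cannot be decreased in \eqref{PS}, in \eqref{U}, or
in \eqref{Ep} with $p>\b$.
\end{theorem}

The regularity condition of \cite{MQ} cannot simply be deleted.

\begin{prop}\label{counter}
Let $0<\a<n$ and $q=n/\a$. There is a real symmetric kernel on $\R^n$ with
$|k(x,y)|=|x-y|^{\a-n}$ for which \eqref{Ep} fails for all $p>0$ and all $A>0$,
even for compactly supported $f$. The same is true of the positive kernels
$(1-\e)|x-y|^{\a-n}+\e k(x,y)$, $0<\e<\frac12$.
\end{prop}

\section{Proof of Theorem \ref{T1}}\label{pf1}

By \eqref{S3}, the integral of $|k|$ over a set $E$, in either variable, is at
most $qB\mu(E)^{1/q}$. Hence $\int_E|Tg|\,d\mu\le qB\mu(E)^{1/q}\|g\|_1$.
Taking $E\subseteq\{|Tg|>\la\}$ of finite measure gives
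\be(Tg)^*(t)\le qBt^{-1/\b}\|g\|_1.\label{weak}\ee
For $f\in\D$ let $f_s=(\operatorname{sgn}f)\min\{|f|,f^*(s)\}$. Then
$$\|f-f_s\|_1=\int_0^s\big(f^*(r)-f^*(s)\big)dr,\qquad
|Tf_s|\le B\int_0^\infty r^{-1/\b}\min\{f^*(r),f^*(s)\}\,dr,$$
the latter by the Hardy--Littlewood inequality. The last integral is finite and
tends to $0$ as $s\to\infty$. Since all this also applies to $|k|$ and $|f|$,
the integral $Tf$ converges absolutely a.e., and $(Tf)^*$ is finite and
vanishes at infinity.

Fix $0<\delta\le1/\b$ and put
$$\Psi(s)=\int_0^\infty\min\Big\{\frac rs,\frac sr\Big\}^\delta
r^{1/q}f^*(r)\,\frac{dr}r,\qquad
\rho(s)=\Big(\int_s^\infty f^*(r)^qdr\Big)^{1/q}.$$
Note that $s^{1/q}f^*(s)\le s^{-1/\b}\int_0^sf^*\le\Psi(s)\le C\|f\|_q$. The
first estimate below is O'Neil's argument \cite{ON}, stopped at the level
$f^*(s)$. A splitting of $f$ at this level is also the starting point of
\cite{Q,MQ}.

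\begin{lemma}\label{oneil}
Assume \eqref{S3}, and let $u=Tf$ with $f\in\D$. For $0<t\le s$,
\begin{gather}
u^*(t)\le\|Tf_s\|_\infty+qB\Psi(t)+\sup_x\int_t^sk^*(x,r)f^*(r)\,dr,
\label{o1}\\
(Tf_s)^*(2s)\le u^*(s)+qB\Psi(s).\label{o2}
\end{gather}
If \eqref{R} holds at $2s$, then
\be\|Tf_s\|_\infty\le Bu^*(s)+C\Psi(s)+B\rho(s).\label{o3}\ee
\end{lemma}

\begin{proof}
Write $f=f_s+(f_t-f_s)+(f-f_t)$. The rearrangement of $f_t-f_s$ is at most
$\min\{f^*,f^*(t)\}\chi_{(0,s)}$, so
$$|T(f_t-f_s)(x)|\le qBt^{1/q}f^*(t)+\int_t^sk^*(x,r)f^*(r)\,dr.$$
By \eqref{weak},
$(T(f-f_t))^*(t)\le qB\big(t^{-1/\b}\int_0^tf^*-t^{1/q}f^*(t)\big)$. Adding
gives \eqref{o1}. Next, $(Tf_s)^*(2s)\le u^*(s)+(T(f-f_s))^*(s)$, and
\eqref{weak} gives \eqref{o2}. For \eqref{o3}, apply \eqref{R} to $f_s$ and use
\eqref{o2} and $\|f_s\|_q\le s^{1/q}f^*(s)+\rho(s)$.
\end{proof}

We use Moser's lemma (\cite{Mo}; see \cite{J} or \cite[Lemma 1]{A} for all
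$q>1$). After the substitution $t=se^{-\xi}$ it states that, for a constant
$A>0$ and a profile $v$,
\be\E_A(v)\le1,\quad v=0\text{ on }[s,\infty)\quad\Longrightarrow\quad
\int_0^s\exp[v^\b/A]\,dt\le C_\b\,s.\label{moser}\ee

\begin{prop}\label{oned}
Let $v$ be a profile with $\E_A(v)\le1$, and let $0\le z\le v$ be measurable.
Let $C_0\ge1$, and let $m$ be a finite nonincreasing function with
$m_v(C_0\la)\le C_0m(\la)$ for $\la>0$. Then
$$\int_{\{z>2C_0\}}\frac{\exp[z^\b/A]}{m(z^{1-\b})}\,dt\le C(\b,A,C_0).$$
\end{prop}

\begin{proof}
Let $\la_j=2^jC_0$. For $j\ge1$ put
$$G_j=\{\la_j<z\le\la_{j+1}\},\quad X_j=\int_{G_j}\exp[z^\b/A]\,dt,\quad
s_j=m(\la_j^{1-\b}),\quad\e_j=C_0\la_j^{1-\b}.$$
Since $\e_j\le\la_{j-1}$ and $m_v(\e_j)\le C_0s_j$, the profiles
$$v_j=(\min\{v,\la_{j+1}\}-\e_j)_+,\qquad\tilde v_j=(v-\la_{j-1})_+$$
vanish on $[C_0s_j,\infty)$. If $s_j=0$ then $G_j$ is empty, and we omit that
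index. The integral to be estimated is at most $\sum_jX_j/s_j$.

On $G_j$ we have $z^\b\le v_j^\b+\b\la_{j+1}^{\b-1}\e_j\le v_j^\b+C$, so
\eqref{moser} gives $X_j\le Cs_j$ for every $j$. Let $\theta=1-4^{-q}$. If
$\E_A(v_j)\le\theta$, apply \eqref{moser} to $\theta^{-1/q}v_j$. If
$\E_A(\tilde v_j)\le1-\theta$, apply it to $4\tilde v_j$, which is at least
$2z$ on $G_j$. In either case $\int_{G_j}\exp[(1+c)z^\b/A]\,dt\le Cs_j$ with
$c=c(\b)>0$, and hence
$$X_j\le Cs_j\exp[-c\la_j^\b/A].$$
For $i\ge j+2$ we have $\E_A(v_j)+\E_A(\tilde v_i)\le\E_A(v)\le1$. Therefore at
most two indices fall in neither case, and the sum is bounded.
\end{proof}

The main step is the construction of the profile. We state it in a form that
covers all its later uses, and prove it in Section \ref{pfprofile}.

\begin{prop}\label{profile}
Assume \eqref{S3}. Let $0<S\le\infty$, and let $\cA$ be a measurable function
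lying between two positive constants, such that for all $x$
$$\int_t^sk^*(x,r)^\b dr\le\int_t^s\cA(r)\frac{dr}r+2B,\qquad0<t<s<S.$$
Let $f\in\D$, $u=Tf$ and $N\ge0$, with $N=0$ if $S=\infty$. Let $W$ be finite,
nonincreasing and right-continuous, with $W\ge u^*$ on $(0,S)$ and $W=0$ on
$[S,\infty)$. Suppose that for all finite $s\in(0,S]$
\be\|Tf_s\|_\infty\le W(s)+B_1\Psi(s)+B_2\big(N+\rho(s)^q\big)^{1/q}.
\label{hyp}\ee
Then there is a profile $v$ such that
$$v\ge u^*\text{ on }(0,S),\qquad v(t)\le DW(t/C)\quad(t>0),\qquad
\E_\cA(v)\le\|f\|_q^q+N.$$
Here $C,D$ depend only on $\b,\delta,B,B_1,B_2$ and the bounds for $\cA$, and
$D=1$ if $B_2=0$.
\end{prop}

\noindent\underline{\bf Proof of (a).}
By \eqref{o3}, Proposition \ref{profile} applies with $S=\infty$ and $W=Bu^*$,
and gives \eqref{PS}. If $C_0\ge1$ is the constant there, then
$m_v(C_0\la)\le C_0m_u(\la)$. Also $\E_A(v)\le\E_\cA(v)\le1$ when
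$\|f\|_q\le1$. Proposition \ref{oned}, with $z=u^*$ and $m=m_u$, bounds the
part of \eqref{U} where $|u|>2C_0$. For the rest, note that for any $L>1$
\be\int_{\{1<|u|\le L\}}\frac{\exp[|u|^\b/A]}{m_u(|u|^{1-\b})}\,d\mu
\le\exp[L^\b/A],\label{low}\ee
since the denominator is at least $m_u(1)$. This proves \eqref{U}. If $|u|>1$,
then
$$m_u(|u|^{1-\b})\le|u|^{p(\b-1)}\sup_{0<\la<1}\la^pm_u(\la),$$
which gives \eqref{W}. Finally \eqref{Ep} follows, because its integrand is at
most $C_p|u|^p$ where $|u|\le1$.

\medskip\noindent\underline{\bf Proof of (b).}
Take $S=\min\{1,s_0/2\}$, $\cA=A_0$ and $W=Bu^*\chi_{(0,S)}$. For $s<S$,
\eqref{hyp} follows from \eqref{o3}. It remains to check it at $s=S$.

Under \eqref{rufc} take $N=\kappa\|u\|_{p_0,\infty}^q$. Then
$u^*(S)\le CN^{1/q}$, and \eqref{o3} again suffices. If $A_\infty=0$, take
$N=0$ and use
$$|Tf_S(x)|\le qBS^{1/q}f^*(S)
+\Big(\int_S^\infty k^*(x,r)^\b dr\Big)^{1/\b}\rho(S)
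\le C\Psi(S)+C\rho(S).$$
In both cases $u^*(S)\le C$; in the second this follows from \eqref{o1} with
$t=s=S$.

Proposition \ref{profile} gives a profile $v$ that vanishes on $[CS,\infty)$
and satisfies $\E_{A_0}(v)\le1$, $v(t)\le Cu^*(t/C)$ and
$v\ge z:=u^*\chi_{(0,S)}$. Proposition \ref{oned} and \eqref{low}, with
$L\ge\max\{2C_0,u^*(S)\}$, give \eqref{U}, and hence \eqref{W} and \eqref{Ep}.
By \eqref{moser}, $\int_0^S\exp[(u^*)^\b/A_0]\,dt\le C$. Together with
$u^*(S)\le C$ this gives \eqref{ruf}.\qed

\section{Proof of Proposition \ref{profile}}\label{pfprofile}

We need two lemmas on the real line. The first absorbs the terms $\Psi$, and
the constant in the size bounds, by lengthening intervals. The second absorbs
the term $\rho$. Neither increases the $L^q$ norm.

\begin{lemma}\label{absorb}
Let $B\ge1$, $\delta>0$, and let $\K$ be the set of measurable $K\ge0$ on $\R$
with $\int_JK^\b\le|J|+B$ for all bounded intervals $J$. There is
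$\ell=\ell(\b,B,\delta)$ with the following property. For each
$0\le\phi\in L^q(\R)$ there is $h\ge0$ such that $\|h\|_q\le\|\phi\|_q$ and,
with $\psi=e^{-\delta|\cdot|}*\phi$,
\be\int_a^bK\phi+B\psi(a)+B\psi(b)\le\int_{a-\ell}^{b+\ell}h
\qquad\text{for all }a\le b,\ K\in\K.\label{abs}\ee
\end{lemma}

\begin{proof}
For $\Omega\subseteq\R$ write $\Omega^r=\Omega+[-r,r]$. Given finitely many
intervals $I_i=[a_i,b_i]$, functions $K_i\in\K$ and weights $\theta_i\ge0$, set
$$Z=\sum_i\theta_iK_i\chi_{I_i},\qquad
Y=B\sum_i\theta_i\big(e^{-\delta|\cdot-a_i|}+e^{-\delta|\cdot-b_i|}\big),
\qquad c_r=\sum_i\theta_i\chi_{I_i^r}.$$
We first prove the dual estimate
\be\|Z+Y\|_\b\le\|c_\ell\|_\b.\label{dual}\ee

\noindent{\bf Step 1.}
If $\Omega$ is a finite union of bounded intervals and $K\in\K$, then
$\int_\Omega K^\b\le|\Omega^B|$. Indeed, each component of $\Omega^B$ is $J^B$
for some interval $J$, these intervals cover $\Omega$, and
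$\int_JK^\b\le|J^B|$. Apply this to $\Omega=I_i\cap\{c_0>\la\}$, for which
$\Omega^B\subseteq I_i^B\cap\{c_B>\la\}$. Integration against $d(\la^{\b-1})$
gives
$$\int_{I_i}K_i^\b c_0^{\b-1}\le\int_{I_i^B}c_B^{\b-1}.$$
By H\"older's inequality $Z^\b\le c_0^{\b-1}\sum_i\theta_iK_i^\b\chi_{I_i}$,
and so
\be\int Z^\b\le\int c_B^\b.\label{st1}\ee

\noindent{\bf Step 2.}
For $j\in\mathbb Z$ let $Q_j=[j,j+1)$ and
$$n_j=\sum_i\theta_i\big(\chi_{Q_j}(a_i)+\chi_{Q_j}(b_i)\big),\qquad
g_j=\sum_{I_i\cap Q_j\ne\emptyset}\theta_i,\qquad
\Sigma=\sum_jn_jg_j^{\b-1}.$$
Since $n_j\le2g_j$, we have $\sum_jn_j^\b\le C\Sigma$. An interval that meets
$Q_{j+d}$ but not $Q_j$ has an endpoint in some $Q_{j+l}$ with $|l|\le|d|$.
Thus $g_{j+d}\le g_j+\sum_{|l|\le|d|}n_{j+l}$, and H\"older's inequality gives
$$\sum_jn_jg_{j+d}^{\b-1}\le C\Sigma+C(2|d|+1)^{\b-1}\sum_jn_j^\b
\le C(2|d|+1)^{\b-1}\Sigma.$$
On $Q_j$ we have $Y\le Cy_j$, where $y_j=\sum_de^{-\delta|d|}n_{j-d}$. Moreover
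$\|Z\|_{L^\b(Q_j)}\le(1+B)^{1/\b}g_j$, and $\sum_jy_j^\b\le C\sum_jn_j^\b$.
Therefore
\be\int\big((Z+Y)^\b-Z^\b\big)\le C\sum_j\big(g_j^{\b-1}y_j+y_j^\b\big)
\le C_1\Sigma,\label{st2}\ee
with $C_1=C_1(\b,B,\delta)$.

\smallskip\noindent{\bf Step 3.}
Let $\ell=B+1+C_1$. If $a_i\in Q_j$, then $c_\ell\ge g_j$ on
$(a_i-\ell+1,a_i-B)$. This interval has length $C_1$ and lies in
$I_i^\ell\setminus I_i^B$. The same holds to the right of $b_i$. Hence
$$\int\big(c_\ell^\b-c_B^\b\big)\ge\int c_\ell^{\b-1}(c_\ell-c_B)
=\sum_i\theta_i\int_{I_i^\ell\setminus I_i^B}c_\ell^{\b-1}\ge C_1\Sigma.$$
With \eqref{st1} and \eqref{st2}, this proves \eqref{dual}.

\smallskip\noindent{\bf Step 4.}
The set $\mathcal H=\{h\ge0:\|h\|_q\le\|\phi\|_q\}$ is convex and weakly
compact, and each inequality in \eqref{abs} defines a weakly closed subset of
it. It is therefore enough to satisfy finitely many of them, indexed by $i$,
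with left-hand sides $L_i$. If this were impossible, the compact convex set
$\{(\int_{I_i^\ell}h)_i:h\in\mathcal H\}$ would be strictly separated from
$\prod_i[L_i,\infty)$ by a linear functional. Its coefficients $\theta_i$ are
necessarily nonnegative, and we would have
$$\|c_\ell\|_\b\|\phi\|_q=\max_{h\in\mathcal H}\int c_\ell h
<\sum_i\theta_iL_i=\int(Z+Y)\phi.$$
This contradicts \eqref{dual}.
\end{proof}

\begin{lemma}\label{glue}
Let $0\le U\le V$ be finite, nondecreasing and left-continuous on $\R$, with
$V=0$ on $(-\infty,a_0]$, where $-\infty\le a_0<\infty$. Let
$0\le h\in L^q(\R)$, $R(a)=\|h\|_{L^q(-\infty,a)}$ and $D\ge1$. Suppose that
for all real $a,b$ with $a_0\le a\le b$
\be U(b)\le V(a)+(D-1)R(a)+\int_a^bh.\label{gl}\ee
Then there is a nondecreasing, locally absolutely continuous $w$ with
$$U(b)\le w(b)\le DV(b+D^\b)\quad(b\in\R),\qquad\|w'\|_q\le\|h\|_q.$$
\end{lemma}

\begin{proof}
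Let $a_*=\sup\{a\in\R:V(a)\le R(a)\}\in[a_0,\infty]$, and put $\la=R(a_*)$ and
$L=D^\b$. By left-continuity $V(a)\le\la$ for real $a\le a_*$, while
$V(a)>R(a)\ge\la$ for $a>a_*$. Define
$$w(b)=\begin{cases}
\displaystyle\frac DL\int_b^{b+L}\min\{V,\la\}&\text{if }b\le a_*,\\[3mm]
\displaystyle\inf_{a\in\R,\ a_*\le a\le b}
\Big(D\max\{V(a),\la\}+\int_a^bh\Big)&\text{if }b\ge a_*.
\end{cases}$$
If $a_*$ is finite, both formulas give $w(a_*)=D\la$.

For $b\le a_*$ we have $DV(b)\le w(b)\le DV(b+L)$. Also $0\le w\le D\la$ and
$0\le w'\le D\la/L$ there, so
$$\int_{-\infty}^{a_*}(w')^q\le(D\la)^qL^{1-q}=\la^q=\int_{-\infty}^{a_*}h^q.$$

For real $a\ge a_*$ we have $V(a)+(D-1)R(a)\le D\max\{V(a),\la\}$. So for
$b>a_*$, \eqref{gl} gives $w(b)\ge U(b)$, and the choice $a=b$ gives
$w(b)\le DV(b)$. Since $V$ is nondecreasing, the definition also gives
$0\le w(b')-w(b)\le\int_b^{b'}h$ for $a_*\le b\le b'$. Thus $0\le w'\le h$
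a.e.\ on $(a_*,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
We use the variable $\xi=\xi(t)=\int_t^1\cA(r)\,dr/r$, which is a bi-Lipschitz
function of $\log t$. Let $a_0=\xi(S)$ and
\begin{gather*}
U(\xi)=u^*(t)\chi_{(0,S)}(t),\qquad V(\xi)=W(t),\\
\phi(\xi)=\Big(\frac t{\cA(t)}\Big)^{1/q}f^*(t),\qquad
K_x(\xi)=\Big(\frac t{\cA(t)}\Big)^{1/\b}k^*(x,t)\chi_{(0,S)}(t).
\end{gather*}
Then $\|\phi\|_q=\|f\|_q$, and $\int_JK_x^\b\le|J|+2B$ for all intervals $J$.
Also $\Psi(t)\le C\psi(\xi)$, where $\psi$ is formed with the exponent
$\delta/\sup\cA$. Insert \eqref{hyp} in \eqref{o1}, with $a=\xi(s)$ and
$b=\xi(t)$. Apply Lemma \ref{absorb} with a sufficiently large constant in
place of $B$, and translate $h$ by $\ell$. We obtain $h\ge0$ with
$\|h\|_q\le\|f\|_q$ and
\be U(b)\le V(a)+B_2\Big(N+\int_{-\infty}^a\phi^q\Big)^{1/q}
+\int_{a-2\ell}^bh,\qquad a_0\le a\le b.\label{key}\ee

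Suppose first that $B_2=0$. Then $U(b)\le V(a+2\ell)+\int_a^bh$ for
$a_0-2\ell\le a\le b$. This follows from \eqref{key} if $a+2\ell\le b$, and
from $U\le V$ otherwise. So Lemma \ref{glue} applies to $V(\cdot+2\ell)$, with
$D=1$.

In general, every $K\ge0$ with $\|K\|_\b\le1$ belongs to $\K$. Hence
\eqref{abs} gives $\|\phi\|_{L^q(a-1,a)}\le\int_{a-1-2\ell}^ah$ for the
translated $h$. Using H\"older's inequality and summing the $q$-th powers over
$a,a-1,\dots$, we get $\int_{-\infty}^a\phi^q\le C\int_{-\infty}^ah^q$. If
$N>0$, replace $h^q$ by $h^q+N\chi_{(a_0-1,a_0)}$. For $a\ge a_0$, both the
middle term of \eqref{key} and $\int_{a-2\ell}^ah$ are now at most $CR(a)$. So
\eqref{gl} holds for a suitable $D$.

In either case let $w$ be given by Lemma \ref{glue}, and set $v(t)=w(\xi(t))$.
Then $\E_\cA(v)=\|w'\|_q^q\le\|f\|_q^q+N$. The pointwise bounds follow because
a bounded shift in $\xi$ changes $t$ by a bounded factor.
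\end{proof}

\section{Proofs of Theorem \ref{T2} and Proposition \ref{counter}}\label{pf2}

\noindent\underline{\bf Sufficiency.}
Section \ref{pf1} shows that \eqref{R} implies \eqref{PS}, and that \eqref{PS}
implies \eqref{U}. Now assume \eqref{Rp} with $p>\b$, and let $\|f\|_q\le1$ and
$u=Tf\in L^p$.

If $|g|\le\chi_E$, then $\|Tg\|_\infty\le qB\mu(E)^{1/q}$. With \eqref{weak}
this gives $\|Tg\|_p\le C\mu(E)^{1/p+1/q}$. By the layer-cake formula and
Minkowski's inequality,
$$s^{-1/p}\|T(f-f_s)\|_p\le Cs^{-1/p}\int_0^sr^{1/p+1/q}f^*(r)\frac{dr}r
\le C\Psi(s),$$
where we take $\delta=1/p$. Applying \eqref{Rp} to $f_s$ yields \eqref{hyp}
with $S=\infty$ and $W(s)=Cs^{-1/p}\|u\|_p$. Proposition \ref{profile} gives a
profile to which Proposition \ref{oned} applies, with $z=u^*$ and
$m(\la)=\la^{-p}\|u\|_p^p$. This bounds the part of \eqref{Ep} where
$|u|>2C_0$. Elsewhere the integrand is at most $C|u|^p$.

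\medskip\noindent\underline{\bf Necessity.}
Assume \eqref{U} in case (a), and \eqref{Ep} in case (b). Fix $s>0$, and let
$\mathcal N(u)$ denote $u^*(s)$ in case (a) and $s^{-1/p}\|u\|_p$ in case (b).
Let $f\in\D\cap L^\infty$ satisfy
$$\mathcal N(Tf)+\|f\|_q+s^{1/q}\|f\|_\infty\le\e,$$
where the constant $\e\le1$ is chosen below. We know that $Tf$ is bounded. By
homogeneity it suffices to show that $0<H<\|Tf\|_\infty$ implies $H\le C$.

Choose $t,g$ as in \eqref{P} for $E=\{|Tf|>H\}$, with $t$ so small that
$\Lambda\ge B+\|Tf\|_\infty$. We have $g_s=0$, and the function $\Psi$
associated with $g$ is bounded by a constant. So \eqref{o1} and \eqref{weak}
give
\be(Tg)^*(r)\le C\Big(1+\log\frac sr\Big)\quad(r\le s),\qquad
(Tg)^*(r)\le C\Big(\frac sr\Big)^{1/\b}\quad(r\ge s).\label{Tg}\ee
For some $\zeta\in\{\pm1,\pm i\}$, with $\zeta=\pm1$ in the real case, we have
$|Tg+\zeta Tf|\ge\Lambda-B+H/2$ on a set of measure at least $t/4$. Since
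$\int|g|^{q-1}d\mu\le Cs^{1/q}$,
$$\|g+\zeta f\|_q^q\le\|g\|_q^q+C\int\big(|g|^{q-1}|f|+|f|^q\big)d\mu
\le\Lambda+C_1.$$
The assumed inequality therefore applies to
$z=(\Lambda+C_1)^{-1/q}\,T(g+\zeta f)$. For $t/8<r<t/4$, convexity and
\eqref{Tg} give
\be z^*(r)^\b\ge\frac{(\Lambda-B+H/2)^\b}{(\Lambda+C_1)^{\b-1}}
\ge\Lambda+\frac{\b H}2-C,\qquad z^*(r)^{\b-1}\le C_2\Lambda^{1/q}.
\label{z}\ee
The constants here do not depend on $\e$. Taking $t$ smaller, we may assume
that $z^*(r)$ is as large as we wish.

In case (a), \eqref{Tg} gives
$z^*((L+1)s)\le(\e+CL^{-1/\b})\Lambda^{-1/q}$ for $L\ge1$. Fix $\e$ and $L$ so
that $\e+CL^{-1/\b}\le1/C_2$. Then $m_z(z^*(r)^{1-\b})\le(L+1)s$ for
$t/8<r<t/4$. In case (b) take $\e=1$. Then \eqref{Tg} gives
$\|z\|_p^p\le Cs\Lambda^{-p/q}$, and the denominator in \eqref{Ep} is at most
$C\Lambda^{p/q}$ for these $r$. In both cases, integration over $(t/8,t/4)$
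yields
$$t\exp\big[(\Lambda+\b H/2)/A\big]\le Cs.$$
Since $e^{\Lambda/A}=s/t$, we conclude that $H\le C$.

For (c), repeat this argument with $f=0$, $H=0$ and $E=M$. An inequality with
$A'<A$ would give $(s/t)^{A/A'-1}\le C$ for arbitrarily small $t$.\qed

\begin{rk}\label{rkproper}
Let $k=e^{i\theta(x,y)}|x-y|^{\a-n}$ with $\theta\in C^1$. Here $A=\omega_n$,
the volume of the unit ball. Let $x_0$ be a density point of $E$. Put
$g(y)=e^{-i\theta(x_0,y)}|y-x_0|^{-\a}$ where $2t<\omega_n|y-x_0|^n<s$, and
$g=0$ elsewhere. On the ball of volume $2t$ about $x_0$ we have
$|\cdot|^{\a-n}*|g|=\Lambda+O(1)$, with a constant depending only on $n,\a$. On
this ball $Tg$ differs from $|\cdot|^{\a-n}*|g|$ by at most
$C(x_0,s)t^{1/n}\Lambda$, which tends to $0$ with $t$. This proves \eqref{P}.
\end{rk}

\begin{proof}[Proof of Proposition \ref{counter}]
Write $If=|\cdot|^{\a-n}*f$, and let $Q_0,Q_1,\dots$ be the unit lattice cubes.
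There is $\nu:\R^n\to\{\pm1\}$ with $\nu=1$ on $Q_0$ and
\be|I(\nu\chi_{Q_j})(x)|\le2^{-j}(1+|x|)^{-j},\qquad x\in\R^n,\ j\ge1.
\label{osc}\ee
Indeed, let $\nu(y)=\prod_{i=0}^j\operatorname{sgn}\sin(2^{i+1}\pi N_jy_1)$
a.e.\ on $Q_j$, with $N_j$ an integer. This function is orthogonal to the
polynomials of degree at most $j$ on each of the $N_j^n$ subcubes of side
$1/N_j$. By Taylor's formula, the left-hand side of \eqref{osc} is at most
$C_jN_j^{-1}(1+|x|)^{-j}$ when $\operatorname{dist}(x,Q_j)\ge1$. For the other
$x$ it tends to $0$ uniformly as $N_j\to\infty$, because $\nu\to0$ weak-$*$ and
the functions $|x-\cdot|^{\a-n}$ form a precompact set in $L^1(Q_j)$. So
\eqref{osc} holds for large $N_j$.

Let $k(x,y)=\nu(x)\nu(y)|x-y|^{\a-n}$ if $x$ or $y$ lies in $Q_0$, and
$k(x,y)=|x-y|^{\a-n}$ otherwise. Given $p$, fix $j_0>n/p$. The sequence
$d_j=(1+\operatorname{dist}(Q_0,Q_j))^{\a-n}$ is not in $\ell^\b$. Hence there
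are finite sums $g=\sum_{j\ge j_0}c_j\chi_{Q_j}$, with $c_j\ge0$ and
$\|g\|_q=1$, for which $H=\sum c_jd_j$ is arbitrarily large.

Take $f=\nu g$. By \eqref{osc}, $|If|\le(1+|x|)^{-j_0}$. Outside $Q_0$ we have
$Tf=If$, while on $Q_0$ the function $Tf=Ig$ is comparable to $H$. Thus the
right-hand side of \eqref{Ep} is $O(H^p)$, and the left-hand side grows faster
than any power of $H$. The same holds for $(1-\e)If+\e Tf$.
\end{proof}

\section{Rearrangements of Riesz potentials on $\R^n$}\label{euclid}

Let $0<\a<n$ be real, let $q=n/\a$, and put
$$I_\a f=c_\a|\cdot|^{\a-n}*f,\qquad
c_\a=\frac{\Gamma(\frac{n-\a}2)}{2^\a\pi^{n/2}\Gamma(\frac\a2)},\qquad
A=c_\a^\b\,\omega_n.$$
The kernel has rearrangement $(A/t)^{1/\b}$. Every Schwartz function $u$ equals
$I_\a f$ with $f=(-\Delta)^{\a/2}u\in\D$.

\begin{theorem}\label{T3}
There is $C=C(n,\a)$ such that the following hold.

\smallskip\noindent
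{\rm(a)} For every $f\in\D$ there is a profile $v$ with
$$(I_\a f)^*(t)\le v(t)\le(I_\a f)^*(t/C),\qquad\E_A(v)\le\|f\|_q^q.$$
{\rm(b)} For every profile $v$ of finite energy that vanishes at infinity there
is $f\in\D$ with
$$v(t)\le(I_\a f)^*(t)\le v(t/C),\qquad\|f\|_q^q\le\E_A(v).$$
\end{theorem}

Part (b) uses the following lemma, proved in Appendix \ref{appC}. Note that $G$
may change sign.

\begin{lemma}\label{contr}
Let $G:\R\to\R$ satisfy $\int G=1$ and $|G(\xi)|\le Ce^{-\delta|\xi|}$ for some
$\delta>0$, and let $\eta=L^{-1}\chi_{[0,L]}$. If $L$ is large enough, then
$\|G*\eta*\phi\|_q\le\|\phi\|_q$ for all $0\le\phi\in L^q(\R)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Let $u=I_\a f$, and let $x'$ lie in the ball of volume $3s$ about $x$. By
the mean value theorem, the rearrangement of $k(x,\cdot)-k(x',\cdot)$ is at
most $Cr^{-1/\b}\min\{1,(s/r)^{1/n}\}$. Hence
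$|I_\a f_s(x)-I_\a f_s(x')|\le C\Psi(s)$, with $\delta=\min\{1/n,1/\b\}$. We
can choose $x'$ so that $|I_\a f_s(x')|\le(I_\a f_s)^*(2s)$. By \eqref{o2},
\eqref{hyp} holds with $W=u^*$ and $B_2=0$, and Proposition \ref{profile} gives
(a).

(b) Put $\xi=\xi(x)=-\log(\omega_n|x|^n)$, $w(\xi)=v(e^{-\xi})$ and $\phi=w'$.
Then $\|\phi\|_q^q=A^{q-1}\E_A(v)$. Let $\Theta$ be smooth and nondecreasing,
equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then
$\Theta(\xi(x))\in C_c^\infty(\R^n)$, so it equals $I_\a g$ for a radial $g$
with $|g|\le C(1+|x|)^{-n-\a}$. Write $g=A^{-1/\b}e^{\xi/q}G(\xi)$. Then
$|G(\xi)|\le Ce^{-|\xi|/q}$ and $\int G=I_\a g(0)=1$. By dilation,
\be I_\a\big[A^{-1/\b}e^{\xi/q}G(\xi-a)\big]=\Theta(\xi-a),\qquad a\in\R.
\label{dil}\ee
Take $\eta$ as in Lemma \ref{contr}, and let $\Phi=\eta*\phi$ and
$f=A^{-1/\b}e^{\xi/q}(G*\Phi)(\xi)$. Then
$$\|f\|_q^q=A^{1-q}\|G*\Phi\|_q^q\le\E_A(v).$$
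The function $F=e^{\xi/q}(e^{-|\cdot|/q}*\Phi)(\xi)$ is radially nonincreasing.
It belongs to $\D$, because $\Phi\in L^q(\R)\cap L^1(-\infty,0)$. Since
$|f|\le CF$, we have $f\in\D$. The a.e.\ finiteness of $I_\a F$ also allows us
to integrate \eqref{dil} against $\Phi(a)\,da$, which gives
$$I_\a f=(\Theta*\Phi)(\xi)=(\Theta'*\eta*w)(\xi).$$
This lies between $w(\xi-L-1)$ and $w(\xi)$. A dilation preserving $\|f\|_q$
gives (b), with $C=e^{L+1}$.
\end{proof}

\begin{cor}
Let $F_1,F_2:[0,\infty)\to[0,\infty)$ be nondecreasing and vanish at $0$. The
inequality
\be\int_{\R^n}F_1(|I_\a f|)\,dx\le C\int_{\R^n}F_2(|I_\a f|)\,dx,
\qquad f\in\D,\ \|f\|_q\le1,\label{FF}\ee
holds for some $C$ if and only if
$\int_0^\infty F_1(v)\,dt\le C'\int_0^\infty F_2(v)\,dt$ for some $C'$ and all
profiles with $\E_A(v)\le1$ that vanish at infinity. If $F_1=0$ on $[0,1]$ and
$F_2(2\la)\le CF_2(\la)$ for all $\la$, then \eqref{FF} is equivalent to
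\be F_1(\la)\le C\exp[\la^\b/A]\,F_2(\la^{1-\b}),\qquad\la>1.\label{FF2}\ee
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem \ref{T3}. Since
$F_2(\la)m_u(\la)\le\int F_2(|u|)$, \eqref{FF2} and \eqref{U} imply \eqref{FF}.
Conversely, Moser's profile $v=\min\{\la,A\la^{1-\b}\log_+(1/t)\}$ has energy
$1$. It satisfies $\int F_1(v)\ge F_1(\la)e^{-\la^\b/A}$ and, by the doubling
condition, $\int F_2(v)\le CF_2(\la^{1-\b})$.
\end{proof}

In particular, for $I_\a$ the constant $A$ and the power $p(\b-1)$ in \eqref{W}
and \eqref{Ep} are sharp for all $p>0$. The space $L^{p,\infty}$ is optimal as
well. Suppose that the integral in \eqref{W} is bounded by $C\|u\|_X^p$ for
some rearrangement invariant lattice quasi-norm. Apply Theorem \ref{T3}(b) to
the dilates of Moser's profile with $\la=2$. This gives
$|E|\le C\|\chi_E\|_X^p$ for all $E$ of finite measure, and hence
$\|u\|_{p,\infty}\le C\|u\|_X$ for all $u$.

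\section{Semigroups and manifolds}\label{semi}

For potentials defined by a heat kernel, no regularity in the space variables
is needed. The proof uses the standard splitting of the time integral, as in
\cite{V}.

\begin{theorem}\label{T4}
Let $P_\tau$ be a semigroup of integral operators on $(M,\mu)$ with jointly
measurable kernel $H_\tau(x,y)$. Suppose that for some real $n>0$ and all
$\tau,x,y$
$$\|H_\tau(x,\cdot)\|_1\le B,\qquad\|H_\tau(\cdot,y)\|_1\le B,\qquad
|H_\tau(x,y)|\le B\tau^{-n/2}.$$
Let $0<\a<n$ and $q=n/\a$. Then
$k=\Gamma(\a/2)^{-1}\int_0^\infty\tau^{\a/2-1}H_\tau\,d\tau$ satisfies
\eqref{S3}, and \eqref{R} for all $s>0$, with a new constant $B$. Hence
Theorem \ref{T1} applies with any $A_0,A_\infty$ for which \eqref{S1} and
\eqref{S2} hold.
\end{theorem}

\begin{proof}
The integral of $\int_0^\infty\tau^{\a/2-1}|H_\tau|\,d\tau$ over $E$, in either
variable, is at most
$$B\int_0^\infty\tau^{\a/2-1}\min\{1,\mu(E)\tau^{-n/2}\}\,d\tau
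=C\mu(E)^{1/q}.$$
This gives \eqref{S3} and justifies the use of Fubini's theorem below. Let
$f\in\D\cap L^\infty$, so that $u=Tf$ is bounded. Then
$$\Gamma(\a/2)(u-P_\tau u)=\int_0^\infty
\big(r^{\a/2-1}-(r-\tau)^{\a/2-1}\chi_{\{r>\tau\}}\big)P_rf\,dr.$$
For $r\le2\tau$ we use $|P_rf|\le B\|f\|_\infty$. For $r>2\tau$ the weight is
$O(\tau r^{\a/2-2})$, and $|P_rf|\le Br^{-\a/2}\|f\|_q$. Thus
$$\|u-P_\tau u\|_\infty\le C\big(\tau^{\a/2}\|f\|_\infty+\|f\|_q\big).$$
Splitting $u$ at the level $u^*(s)$ gives
$|P_\tau u|\le Bu^*(s)+Bs\tau^{-n/2}\|u\|_\infty$. The choice $\tau^{n/2}=2Bs$
proves \eqref{R}.
\end{proof}

For example, let $\Omega\subseteq\R^n$ be any open set. Let $\mathcal L$ be the
Dirichlet realization of $(i\nabla+\mathbf b)^2+\mathcal V$ on $\Omega$, with
real $\mathbf b\in L^2_{\rm loc}(\R^n)$ and
$0\le\mathcal V\in L^1_{\rm loc}(\R^n)$. By the diamagnetic inequality and
domain monotonicity (see \cite{HS}), its heat kernel is bounded in modulus by
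$(4\pi\tau)^{-n/2}e^{-|x-y|^2/4\tau}$. Hence $|k|\le c_\a|x-y|^{\a-n}$. So
\eqref{PS}--\eqref{Ep} hold for $T=\mathcal L^{-\a/2}$ with the Euclidean
constant $A=c_\a^\b\omega_n$, uniformly in $\Omega$, $\mathbf b$ and
$\mathcal V$.

By Remark \ref{rkMQ}, Theorem \ref{T1} also applies wherever
\cite[Theorem 1]{MQ} has been used. For $u\in C_c^\infty$ it upgrades to
\eqref{U} the inequalities so obtained on the Heisenberg group and on pinched
Hadamard manifolds \cite{MQ}, and on manifolds with Euclidean volume growth
\cite{FMQ2}.

\begin{rk}
Let $M$ be a complete noncompact $n$-manifold with $\mathrm{Ric}\ge0$ and
asymptotic volume ratio $\sigma>0$. The exact growth inequality for odd
$\a=2m+1$ with $n/2<\a<n$ was left open in \cite{FMQ2}. It follows from
Proposition \ref{oned} and the classical method of \cite{Tar,MS3}, without
Theorem \ref{T1}. Brendle's inequality \cite{Br} states that
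$\mathrm{Per}(\Omega)\ge c\mu(\Omega)^{1-1/n}$ for bounded smooth $\Omega$,
where $c=n(\sigma\omega_n)^{1/n}$. Its standard consequences (see \cite{Ta})
are, for $z\in C_c^\infty(M)$,
$$|(z^*)'(t)|\le c^{-2}t^{2/n-2}\int_0^t(\Delta z)^*,\qquad
\|ct^{1-1/n}(z^*)'\|_q\le\|\nabla z\|_q.$$
For $u\in C_c^\infty(M)$ put
$N_j=\|t^{1+2j/n}((\Delta^ju)^*)'\|_{L^q(dt/t)}$. The first estimate and
Hardy's two inequalities give $N_{j-1}\le c^{-2}\frac{n^2}{2j(n-2j)}N_j$ for
$1\le j\le m$. The second gives $N_m\le c^{-1}\|\nabla\Delta^mu\|_q$. Thus
$$\E_A(u^*)\le\|\nabla\Delta^mu\|_q^q,\qquad
A^{1/\b}=c^{-\a}\prod_{j=1}^m\frac{n^2}{2j(n-2j)}.$$
Here $1/A=\sigma^{\a/(n-\a)}\gamma_{n,\a}$, where $\gamma_{n,\a}$ is Adams'
constant, as in \cite{FMQ2}. Proposition \ref{oned} with $v=u^*$ now gives
\eqref{U}--\eqref{Ep} when $\|\nabla\Delta^mu\|_q\le1$.
\end{rk}

\appendix
\section{The hypotheses of Morpurgo and Qin imply (R)}\label{appK}

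In \cite{MQ}, $(M,d,\mu)$ is a nonatomic metric measure space on which
$V_x(r)=\mu(B(x,r))$ is finite and continuous in $r$. Their size conditions
(K1)--(K3) imply \eqref{S1}--\eqref{S3}, and so does their variant for
$A_\infty=0$; see \cite[Sections 2 and 6, Appendix A]{MQ}. Their condition (K4)
contains the estimate
\be\int_{d(x,y)>R}|k(x',y)-k(x,y)|^\b d\mu(y)\le C,\qquad
x'\in B(x,r),\quad V_x(R)\ge2V_x(r).\label{K4}\ee

Let $f\in\D\cap L^\infty$, $x\in M$ and $s>0$. If $\mu(M)\le4s$, then
$|Tf(x)|\le qB(4s)^{1/q}\|f\|_\infty$. Otherwise choose $r,R$ with $V_x(r)=2s$
and $V_x(R)=4s$. There is $x'\in B(x,r)$ with $|Tf(x')|\le(Tf)^*(s)$. Using
\eqref{S3} inside $B(x,R)$ and \eqref{K4} outside, we get
$$|Tf(x)-Tf(x')|\le2qB(4s)^{1/q}\|f\|_\infty+C\|f\|_q.$$
This proves \eqref{R}. In the variant for $A_\infty=0$, \eqref{K4} is assumed
only for $V_x(r)\le1$. We then obtain \eqref{R} for $s\le1/2$, which suffices
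for Theorem \ref{T1}(b).

\section{Proof of Lemma \ref{contr}}\label{appC}

Let $\zeta=G*\eta-\eta$. Then $\zeta=L^{-1}(G_1-G_1(\cdot-L))$, where
$G_1(\xi)=\int_{-\infty}^\xi G-\chi_{(0,\infty)}(\xi)$ decays exponentially.
Hence, for $L\ge1$,
\be\int\zeta=0,\qquad\int|\zeta(y)|\Big(1+\frac{|y|}L\Big)^2dy\le\frac CL.
\label{zeta}\ee
For $a\in\R$ and $b\ge0$ let $J(a,b)=|a|^q-b^q-qb^{q-1}(a-b)$. We use the
standard equivalences
\be J(a,b)\asymp(b+|a-b|)^{q-2}|a-b|^2,\qquad
J(a,b)\asymp(a^{q/2}-b^{q/2})^2\quad\text{if }a\ge0.\label{breg}\ee
They hold because all the expressions are homogeneous of degree $q$ and, on the
unit circle, vanish only at $a=b$, exactly to second order.

Put $\Phi=\eta*\phi$, $X=(\eta+\zeta)*\phi$, and
$$d(y)=\int J\big(\phi(\xi-y),\Phi(\xi)\big)\,d\xi,\qquad d_0=\int\eta\,d.$$
Expanding $J$ gives the identity
\be\|\phi\|_q^q-\|X\|_q^q=d_0+\int\zeta\,d-\int J(X,\Phi).\label{ident}\ee
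Since $\int\zeta=0$, we have $X-\Phi=\int\zeta(y)(\phi(\cdot-y)-\Phi)\,dy$. The
function $z\mapsto J(b+z,b)$ is convex and vanishes at $0$, and by \eqref{breg}
its values at $z$ and $-z$ are comparable. If $L$ is so large that
$\|\zeta\|_1\le1$, Jensen's inequality therefore gives
$\int J(X,\Phi)\le C\int|\zeta|\,d$.

Let $P=\phi^{q/2}$. By \eqref{breg},
$d(y)\asymp\|P(\cdot-y)-\Phi^{q/2}\|_2^2$. For $0\le r\le L/2$, averaging the
bound $\|P(\cdot-r)-P\|_2^2\le C(d(y)+d(y+r))$ over $y\in[0,L/2]$ gives
$\|P(\cdot-r)-P\|_2^2\le Cd_0$. Choose $y_0\in[0,L]$ with $d(y_0)\le d_0$, and
move from $y_0$ to $y$ in steps of length at most $L/2$. The triangle
inequality gives $d(y)\le C(1+|y|/L)^2d_0$. By \eqref{zeta} and \eqref{ident},
$$\|\phi\|_q^q-\|X\|_q^q\ge(1-C/L)\,d_0,$$
which is nonnegative for large $L$.\qed

\begin{thebibliography}{FMQ2}

\bibitem[A]{A} Adams D.R., \emph{A sharp inequality of J. Moser for higher
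order derivatives}, Ann. of Math. {\bf128} (1988), 385--398.

\bibitem[Br]{Br} Brendle S., \emph{Sobolev inequalities in manifolds with
nonnegative curvature}, Comm. Pure Appl. Math. {\bf76} (2023), 2192--2218.

\bibitem[FM1]{FM1} Fontana L., Morpurgo C., \emph{Adams inequalities on measure
spaces}, Adv. Math. {\bf226} (2011), 5066--5119.

\bibitem[FM2]{FM2} Fontana L., Morpurgo C., \emph{Sharp exponential
integrability for critical Riesz potentials and fractional Laplacians on
$\R^n$}, Nonlinear Anal. {\bf167} (2018), 85--122.

\bibitem[FM3]{FM3} Fontana L., Morpurgo C., \emph{Adams inequalities for Riesz
subcritical potentials}, Nonlinear Anal. {\bf192} (2020), 111662.

\bibitem[FMQ1]{FMQ1} Fontana L., Morpurgo C., Qin L., \emph{Moser--Trudinger
inequalities: from local to global}, arXiv:2408.06989.

\bibitem[FMQ2]{FMQ2} Fontana L., Morpurgo C., Qin L., \emph{Sharp estimates and
inequalities on Riemannian manifolds with Euclidean volume growth},
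arXiv:2412.05638.

\bibitem[HS]{HS} Hundertmark D., Simon B., \emph{A diamagnetic inequality for
semigroup differences}, J. Reine Angew. Math. {\bf571} (2004), 107--130.

\bibitem[IMN]{IMN} Ibrahim S., Masmoudi N., Nakanishi K.,
\emph{Trudinger--Moser inequality on the whole plane with the exact growth
condition}, J. Eur. Math. Soc. {\bf17} (2015), 819--835.

\bibitem[J]{J} Jodeit M., \emph{An inequality for the indefinite integral of a
function in $L^q$}, Studia Math. {\bf44} (1972), 545--554.

\bibitem[LL]{LL} Lam N., Lu G., \emph{A new approach to sharp Moser--Trudinger
and Adams type inequalities: a rearrangement-free argument}, J. Differential
Equations {\bf255} (2013), 298--325.

\bibitem[LLZ]{LLZ} Lam N., Lu G., Zhang L., \emph{Sharp singular
Trudinger--Moser inequalities under different norms}, Adv. Nonlinear Stud.
{\bf19} (2019), 239--261.

\bibitem[LTZ]{LTZ} Lu G., Tang H., Zhu M., \emph{Best constants for Adams'
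inequalities with the exact growth condition in $\R^n$}, Adv. Nonlinear Stud.
{\bf15} (2015), 763--788.

\bibitem[LW]{LW} Le P.L., Wei Z., \emph{The sharp Trudinger--Moser exponent in
Sobolev--Slobodeckij spaces}, arXiv:2611.30915.

\bibitem[Mo]{Mo} Moser J., \emph{A sharp form of an inequality by
N. Trudinger}, Indiana Univ. Math. J. {\bf20} (1970/71), 1077--1092.

\bibitem[MQ]{MQ} Morpurgo C., Qin L., \emph{Sharp Adams inequalities with exact
growth conditions on metric measure spaces and applications},
arXiv:2211.02991.

\bibitem[MS1]{MS1} Masmoudi N., Sani F., \emph{Adams' inequality with the exact
growth condition in $\R^4$}, Comm. Pure Appl. Math. {\bf67} (2014), 1307--1335.

\bibitem[MS2]{MS2} Masmoudi N., Sani F., \emph{Trudinger--Moser inequalities
with the exact growth condition in $\R^N$ and applications}, Comm. Partial
Differential Equations {\bf40} (2015), 1408--1440.

\bibitem[MS3]{MS3} Masmoudi N., Sani F., \emph{Higher order Adams' inequality
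with the exact growth condition}, Commun. Contemp. Math. {\bf20} (2018),
1750072.

\bibitem[ON]{ON} O'Neil R., \emph{Convolution operators and $L(p,q)$ spaces},
Duke Math. J. {\bf30} (1963), 129--142.

\bibitem[Q]{Q} Qin L., \emph{Adams inequalities with exact growth condition for
Riesz-like potentials on $\R^n$}, Adv. Math. {\bf397} (2022), 108195.

\bibitem[Ruf]{Ruf} Ruf B., \emph{A sharp Trudinger--Moser type inequality for
unbounded domains in $\R^2$}, J. Funct. Anal. {\bf219} (2005), 340--367.

\bibitem[Ta]{Ta} Talenti G., \emph{Elliptic equations and rearrangements}, Ann.
Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf3} (1976), 697--718.

\bibitem[Tar]{Tar} Tarsi C., \emph{Adams' inequality and limiting Sobolev
embeddings into Zygmund spaces}, Potential Anal. {\bf37} (2012), 353--385.

\bibitem[V]{V} Varopoulos N.Th., \emph{Hardy--Littlewood theory for
semigroups}, J. Funct. Anal. {\bf63} (1985), 240--260.

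\end{thebibliography}
\end{document}
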